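# Planar multiflows with demands on faces: flow-cut gap at most 3 and constant integral congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multicommodity flow in a plane graph when the two ends of each demand lie on a common face. Kumar (2020) proved that the flow-cut gap is at most 3 if the demands on every face are separable. We prove the bound 3 with no restriction on the demands within a face, and we lower the bound for separable instances to 8/3. We also show that the cut condition guarantees an integral routing with congestion 8, where the previous bound was logarithmic. Finally, we raise the lower bound on the gap from 4/3 to 3/2.

## 1. Introduction

A *face instance* consists of a plane graph $G=(V,E)$, capacities $c\ge 0$, and weighted demand pairs $H$. Each pair is assigned to a face that contains both of its ends. The instance is *separable* if the boundary cycle of each face has a contiguous segment containing exactly one end of every demand assigned to that face.

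The *cut condition* says that the capacity of each cut is at least the demand it separates. The *flow-cut gap* of a class of instances is the least $\alpha$ such that the cut condition implies a fractional routing within capacities $\alpha c$. The *integral gap* is defined in the same way for integer data and integral routings.

### Previous results

The cut condition is sufficient when all demands lie on one face (Okamura and Seymour [10]) and when $G+H$ is planar (Seymour [13]). Face instances generalize both cases. The best previous bounds that we know of are as follows.

- Naves and Weibel [9] bounded the integral gap by $2\lceil\log_2 k\rceil+2$, where $k$ is the largest number of terminals on a face.
- Kumar [6] bounded the fractional gap of separable instances by 3. He also asked for an improvement of the lower bound $4/3$, which comes from the example of [10].
- Kumar [7] later bounded the fractional gap of all face instances by an absolute constant.
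- A 2026 preprint of OpenAI [11] proves the planar embedding conjecture. This bounds the fractional gap of all planar instances by an absolute constant.

The main theorems of [7] and [11] leave their constants unspecified, and neither gives integral routings.

### New results

**Theorem 1.** Every face instance that satisfies the cut condition can be routed within capacities $3c$.

**Theorem 2.** Every separable face instance that satisfies the cut condition can be routed within capacities $\frac83c$.

**Theorem 3.** If a face instance with integer capacities and demands has a fractional routing within $c$, then it has an integral routing within $2c+2$. If it only satisfies the cut condition, then it has an integral routing within $\min(6c+2,\,8c)$.

**Theorem 4.** For each $k\ge1$ there is a separable face instance that satisfies the cut condition and requires congestion at least $\frac12(3-3^{-k})$.

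| Quantity | Previous bound | This paper |
|---|---|---|
| Fractional gap, all face instances | $O(1)$ [7, 11] | $\le 3$ |
| Fractional gap, separable instances | $\le 3$ [6] | $\le 8/3$ |
| Integral gap, all face instances | $\le 2\lceil\log_2k\rceil+2$ [9] | $\le 8$ |
| Fractional gap, either class | $\ge 4/3$ [10] | $\ge 3/2$ |

Theorem 3 proves the face-instance case of the conjecture of Chekuri, Shepherd and Weibel [1] that planar graphs have bounded integral gap.

By the standard duality between congestion and distortion (see [7, Section 2.2]), Theorem 1 also has a metric form. Every plane graph metric has a non-expansive map into $\ell_1$ that contracts each cofacial pair by a factor of at most 3.

### Method

To prove Theorem 1, we fix edge lengths and take a Gomory–Hu tree of the dual graph. The tree splits the total length of each face's demands into a local part and a global part. The local parts of all faces fit into a single cut packing, which costs a factor 1. The global part of a face is bounded by the metric of a circle. A circle metric is bounded by the sum of two line metrics, and each of these costs a factor 1 by Seymour's theorem.

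Several ingredients come from earlier work. Uncrossing demands inside a face is used in [9, 6]. Combining non-crossing families through the Okamura–Seymour theorem, as we do in Section 4, is the framework of [6]. A different nested family of regions around faces appears in [7]. Section 5 adapts the flow uncrossing used for fully planar instances in [2, 5]. Section 6 uses recursive edge replacement, as in [8, 1].

## 2. Preliminaries

As in [6], we assume that $G$ is 2-connected, so that every face is bounded by a cycle. Separability is understood in this setting. For Theorems 1 and 3 the assumption loses nothing. Splitting each demand at the cut vertices that separate its ends gives an independent face instance in each block, and blocks consisting of one edge are trivial.

We take $H$ to be a multiset of unit demands. For the fractional theorems this is justified by approximating the demands from below by rationals, scaling, and taking a limit. Let $H_f$ be the demands assigned to face $f$. For a vector $y\in\mathbb R^E$ and a set $A\subseteq E$, write $y(A)=\sum_{e\in A}y(e)$.

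### The dual graph

Let $N$ be the planar dual of $G$. Its vertices are the faces of $G$, its edge set is $E$, and it has no loops. The set $\delta(f)$ of edges of $N$ at $f$ is the boundary cycle of $f$. Two distinct vertices of this cycle split $\delta(f)$ into two nonempty edge sets, which we call their *arcs*.

For $e,e'\in\delta(f)$, let $D_f(e,e')$ be the number of demands in $H_f$ for which $e$ and $e'$ lie in different arcs. Cycles of $N$ are simple and may have length two. If a cycle $C$ passes through $f$ using the edges $e,e'$, put $D_f(C)=D_f(e,e')$. If $C$ avoids $f$, put $D_f(C)=0$.

The cycles of $N$ are the minimal cuts of $G$, and it suffices to check the cut condition on minimal cuts. So the cut condition is equivalent to

$$
c(C)\ \ge\ \sum_f D_f(C)\qquad\text{for every cycle $C$ of $N$.}\tag{1}
$$

### Classical tools

We use four classical theorems; see also [12].

**(OS)** [10] If $y\ge0$ and $y(C)\ge D_f(C)$ for every cycle $C$ of $N$ through $f$, then $H_f$ can be routed within $y$. The routing can be chosen integral if, in addition, $y$ is integral and the total capacity plus demand at each vertex of $G$ is even.

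**(S)** [13] If $G+H$ is planar and the cut condition holds, then $H$ can be routed within $c$.

**(LP)** By linear programming duality, $H$ can be routed within $y$ if and only if $\sum_{uv\in H}d_\ell(u,v)\le \ell\cdot y$ for all lengths $\ell\ge0$. Here $d_\ell$ is shortest-path distance in $G$.

**(GH)** [4] Every undirected capacitated graph has a *Gomory–Hu tree*. This is a tree on the same vertex set such that deleting any tree edge $fp$ leaves the two sides of a minimum $f$–$p$ cut of the graph.

We also use augmenting paths, flow decomposition and the max-flow min-cut theorem [3].

### Regions

A *side* is a pair $(f,e)$ with $e\in\delta(f)$, so each edge has two sides. For a set $R$ of sides, let $\partial R$ be the set of edges with exactly one side in $R$. We say that $R$ *contains* a face $g$ if it contains all sides at $g$.

Let $h$ be a pair of distinct vertices on a face $f$. An *$h$-region* is a set $R$ of sides such that:

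- the sides of $R$ at $f$ form one of the two arcs of $h$;
- at every other face, $R$ has all of the sides or none of them.

The complement of an $h$-region is an $h$-region with the same boundary.

**Lemma 5.** Every simple path $P$ of $G$ joining the ends of $h$ has edge set $\partial R$ for some $h$-region $R$.

*Proof.* Let $I$ be an arc of $h$. The symmetric difference $P\triangle I$ has even degree at every vertex of $G$. By planar duality it equals $\delta_N(A)$ for a set $A$ of faces, and we may take $f\notin A$. Let $R$ consist of all sides at faces in $A$, together with the sides $(f,e)$ for $e\in I$. Then $\partial R=\delta_N(A)\triangle I=P$. ∎

### Oriented uncrossing

**Lemma 6.** Assume (1), and orient all demands arbitrarily. For each face $f$, the tails of $H_f$ can be matched to the heads of $H_f$, with multiplicity, to form a family $L_f$ such that $\bigcup_fL_f$ can be routed within $c$. Pairs with equal ends are allowed and need no routing.

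*Proof.* Place the vertices of $f$ on a Euclidean circle in their cyclic order. Call a matching of tails to heads *admissible* if, for all distinct $e,e'\in\delta(f)$, deleting $e$ and $e'$ from the boundary cycle separates at most $D_f(e,e')$ of its pairs. The family $H_f$ is admissible. Let $L_f$ be an admissible matching of minimum total Euclidean length.

Suppose that two pairs $s\to t$ and $s'\to t'$ of $L_f$ cross, meaning that their ends are distinct and alternate around the circle. Replace them by $s\to t'$ and $s'\to t$. This replaces the diagonals of a convex quadrilateral by two opposite sides, so the total length strictly decreases.

The new matching is admissible. A split of the circle into two intervals that cuts off one of the four points separates one pair both before and after the change. A split with two points on each side separates both of the old pairs. This contradicts minimality.

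Hence no two pairs of $L_f$ cross, and $G+\bigcup_fL_f$ is planar. Admissibility and (1) give the cut condition, so (S) applies. ∎

**Corollary 7.** Assume (1) and fix $\ell\ge0$. For each face $f$, let $\varphi_f$ be a real function on the vertices of $f$ that is 1-Lipschitz for $d_\ell$. Then

$$
\sum_f\sum_{uv\in H_f}|\varphi_f(u)-\varphi_f(v)|\ \le\ \ell\cdot c .
$$

*Proof.* Orient each demand of $H_f$ towards the end with larger $\varphi_f$, and apply Lemma 6. The families $L_f$ and $H_f$ have the same tails and the same heads, so the left side equals

$$
\sum_f\sum_{(s\to t)\in L_f}\bigl(\varphi_f(t)-\varphi_f(s)\bigr)\ \le\ \sum_f\sum_{(s\to t)\in L_f}d_\ell(s,t).
$$

This is at most $\ell\cdot c$ by (LP). ∎

## 3. All face instances: proof of Theorem 1

Assume (1), fix $\ell\ge0$, and put

$$
\Lambda_f=\sum_{uv\in H_f}d_\ell(u,v).
$$

By (LP), it suffices to prove $\sum_f\Lambda_f\le 3\,\ell\cdot c$.

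In this section we regard $\ell$ as a capacity function on $N$. A *packing* is a nonnegatively weighted family of cycles and paths of $N$ whose load on each edge $e$ is at most $\ell(e)$. For a weighted family $q$ of cycles, write $D_f(q)=\sum_Cq(C)D_f(C)$.

**Lemma 8.** For each $f$ there is a packing $q$ of cycles through $f$ with $D_f(q)\ge\Lambda_f$.

*Proof.* By linear programming duality, the maximum of $D_f(q)$ equals

$$
\min\{\ell\cdot y:\ y\ge0,\ \ y(C)\ge D_f(C)\text{ for all cycles $C$ through $f$}\}.
$$

Each such $y$ supports a routing of $H_f$ by (OS), so $\ell\cdot y\ge\Lambda_f$. ∎

Take a Gomory–Hu tree of $(N,\ell)$ and root it at any face $r$. Let $S_f$ consist of $f$ and its descendants. Then $S_f$ is the disjoint union of $\{f\}$ and the sets $S_g$ of the children $g$ of $f$. For $f\ne r$, the cut $\delta(S_f)$ is a minimum cut between $f$ and its parent $p(f)$.

For $f\neq r$, let $N_f$ be obtained from $N$ by identifying all vertices outside $S_f$ to one vertex $t$ and deleting loops. For a flow $x$, we write $|x(e)|$ for the magnitude of the net flow on $e$.

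### 3.1 Splitting a face into a local and a global part

Fix $f\ne r$. A *configuration* is a triple $(q,x,w)$ with the following properties.

1. $q$ is a nonnegative weighting of the cycles through $f$ that lie in $N[S_f]$.
2. $x$ is an $f$–$t$ flow in $N_f$ in which no flow enters $f$. Let $m(e)$ denote the flow leaving $f$ on $e\in\delta(f)$.
3. Every edge $e$ of $N_f$ satisfies $|x(e)|+\sum_{C\ni e}q(C)\le\ell(e)$.
4. $w$ is a nonnegative weighting of the unordered pairs of distinct edges of $\delta(f)$, with $\sum_{e'}w(e,e')\le m(e)$ for each $e$.

Its *value* is $D_f(q)+\sum_{\{e,e'\}}w(e,e')D_f(e,e')$.

**Lemma 9.** There is a configuration of value at least $\Lambda_f$ in which $x$ saturates every edge of $\delta(S_f)$ in the direction of $t$.

*Proof.* Start with the packing of Lemma 8. Keep the cycles that lie in $N[S_f]$ as $q$. For each other cycle, follow it from $f$ in both directions until it first leaves $S_f$. This gives two edge-disjoint $f$–$t$ paths in $N_f$, with first edges $e$ and $e'$, say. Send the weight of the cycle along both paths, and add the same weight to $w(e,e')$. The result is a configuration of value at least $\Lambda_f$.

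The configurations of value at least $\Lambda_f$ therefore form a nonempty compact set. Choose one in which $x$ sends the most flow. We claim that $x$ is a maximum flow in $(N_f,\ell)$.

Suppose not. Then there is a simple $f$–$t$ path $A$ that is augmenting for $x$ with respect to the full capacities $\ell$. Let $z$ be the last vertex of $A$ that either equals $f$ or lies on a cycle of positive $q$-weight. Then $z\ne t$, and $q$ puts no load on the subpath $A[z,t]$.

If $z=f$, we can push a small amount of flow along $A$, which is a contradiction.

Otherwise let $C$ be a cycle through $z$ with $q(C)>0$, and let $e,e'$ be its edges at $f$. For small $\varepsilon>0$, make the following changes:

- decrease $q(C)$ by $\varepsilon$;
- push $\varepsilon$ along each of the two $f$–$z$ paths in $C$;
- push $2\varepsilon$ along $A[z,t]$;
- increase $w(e,e')$ by $\varepsilon$.

Property 3 is preserved on $C$ because the decrease of $q$ pays for the added flow. It is preserved on $A[z,t]$ because that path is augmenting and has no $q$-load. Both $m(e)$ and $m(e')$ increase by $\varepsilon$, so properties 2 and 4 are preserved. The value is unchanged, while $x$ sends $2\varepsilon$ more flow. This is again a contradiction, and the claim follows.

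Every $f$–$t$ cut of $N_f$ is an $f$–$p(f)$ cut of $N$. Hence $\delta(S_f)$ is a minimum $f$–$t$ cut of $N_f$, and the maximum flow $x$ saturates it. ∎

For each $f\ne r$, fix such a configuration $(q_f,x_f,w_f)$, with outflows $m_f$. For distinct vertices $u,v$ of $f$ with arcs $I,I'$, define

$$
\sigma_f(u,v)=\min\{m_f(I),\,m_f(I')\}.
$$

For the root, let $q_r$ be the packing of Lemma 8 and put $\sigma_r=0$.

By property 4, the total $w_f$-weight of the pairs with one edge in $I$ and one in $I'$ is at most $\sigma_f(u,v)$. Summing over the demands $uv\in H_f$ gives, for every face $f$,

$$
\Lambda_f\ \le\ D_f(q_f)+\sum_{uv\in H_f}\sigma_f(u,v).\tag{2}
$$

The two terms on the right are the local and global parts.

### 3.2 The local parts

**Lemma 10.** $\sum_fD_f(q_f)\le\ell\cdot c$.

*Proof.* An *exit path* of $f$ is a path that starts at $f$ and stays in $S_f$ until its last edge, which belongs to $\delta(S_f)$. We show by induction from the leaves that, for each $f$, there is a single packing consisting of:

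- **(a)** for each $g\in S_f$, a family $q'_g$ of cycles through $g$ that lie in $N[S_f]$, with $D_g(q'_g)=D_g(q_g)$;
- **(b)** if $f\neq r$, exit paths of $f$, such that those ending in $e$ have total weight $\ell(e)$ for each $e\in\delta(S_f)$.

Let $\mathcal P$ consist of the cycles of $q_f$ and, if $f\ne r$, the paths in a decomposition of $x_f$. Any cycles in that decomposition are discarded. By Lemma 9, or by Lemma 8 at the root, $\mathcal P$ is a packing and satisfies (b). This settles the case of a leaf.

In general, take the inductively constructed packing of each child $g$ of $f$. We reroute $\mathcal P$ inside $S_g$ along the exit paths of $g$.

Consider a member of $\mathcal P$ of positive weight and a maximal subpath of it inside $S_g$, possibly a single vertex. The subpath is entered through some edge $e\in\delta(S_g)$ and left through some edge $e'\in\delta(S_g)$. Choose a random exit path $Q$ of $g$ ending in $e$, with probability equal to its weight divided by $\ell(e)$. Choose $Q'$ ending in $e'$ in the same way. Replace the subpath by the walk that follows $Q-e$ backwards to $g$ and then follows $Q'-e'$. Do this for all such subpaths and all children, and distribute the weight of the original member over the outcomes according to their probabilities.

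The members of $\mathcal P$ that use an edge $e\in\delta(S_g)$ have total weight at most $\ell(e)$. So each exit path of $g$ is used with total weight at most its own weight, counting multiplicity. On the edges of $N[S_g]$, the load of the rerouted family is therefore at most the load of the exit paths of $g$. We discard those exit paths and keep the cycles of the child's packing. The capacities inside $S_g$ are then respected.

On an edge that lies in no $N[S_g]$, the load of $\mathcal P$ is unchanged, and the children's cycles contribute nothing. Thus all capacities are respected.

The rerouting creates no new visit to $f$. Each rerouted cycle can therefore be shortened to a simple cycle with the same two edges at $f$, which preserves its $D_f$-value. Each rerouted path can be shortened to an exit path with the same last edge. This completes the induction.

At the root, all the families $q'_g$ together form one packing. By (1),

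$$
\sum_gD_g(q_g)=\sum_g\sum_Cq'_g(C)D_g(C)\le\sum_g\sum_Cq'_g(C)\,c(C)\le\ell\cdot c .\qquad∎
$$

### 3.3 The global parts

**Lemma 11.** For all distinct vertices $u,v$ of a face $f$, we have $\sigma_f(u,v)\le d_\ell(u,v)$.

*Proof.* We may assume $f\ne r$. Both $x_f$ and any maximum $f$–$p(f)$ flow in $N$ saturate $\delta(S_f)$ outwards. Use $x_f$ on the edges with an end in $S_f$, and the maximum flow on all other edges. This gives a feasible $f$–$p(f)$ flow in $(N,\ell)$ in which no flow enters $f$. In a decomposition of this flow, the simple paths starting with $e$ have total weight $m_f(e)$.

Let $P$ be a shortest $u$–$v$ path in $G$. By Lemma 5, $P=\partial R$ for a $uv$-region $R$. After complementing if necessary, $R$ has no side at $p(f)$. Let $I$ be the arc formed by the sides of $R$ at $f$.

A flow path whose first edge is in $I$ starts at a side in $R$ and ends at a side outside $R$. At each of its internal vertices, $R$ has all sides or none. The path must therefore use an edge of $\partial R=P$. It follows that $\sigma_f(u,v)\le m_f(I)\le\ell(P)$. ∎

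**Lemma 12.** $\sum_f\sum_{uv\in H_f}\sigma_f(u,v)\le 2\,\ell\cdot c$.

*Proof.* Fix $f\ne r$ and write $m_f(\delta(f))=4a$. Suppose that $a>0$. Place the vertices of $f$ in order on the circle $\mathbb R/4a\mathbb Z$, giving each edge $e$ length $m_f(e)$. Then $\sigma_f$ is distance along this circle.

Let $\varphi_f$ and $\psi_f$ be the circle distances to the points $0$ and $a$. Both are 1-Lipschitz for $\sigma_f$, and hence for $d_\ell$ by Lemma 11. We claim that

$$
\sigma_f(u,v)\le|\varphi_f(u)-\varphi_f(v)|+|\psi_f(u)-\psi_f(v)|.\tag{3}
$$

The map $\bigl(\frac{\varphi_f+\psi_f}2,\frac{\varphi_f-\psi_f}2\bigr)$ traces the boundary of an axis-parallel square of side $a$ at unit speed. The right side of (3) is twice the $\ell_\infty$-distance between the images of $u$ and $v$.

If the images lie on the same side or on adjacent sides of the square, then $\sigma_f(u,v)$ is at most their $\ell_1$-distance, which is at most twice their $\ell_\infty$-distance. If they lie on opposite sides, then their $\ell_\infty$-distance is $a$, while $\sigma_f(u,v)\le2a$. This proves (3).

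If $a=0$ or $f=r$, take $\varphi_f=\psi_f=0$. Now apply Corollary 7 once to the functions $\varphi_f$ and once to the functions $\psi_f$. ∎

Summing (2) over all faces and applying Lemmas 10 and 12 gives $\sum_f\Lambda_f\le3\,\ell\cdot c$. This proves Theorem 1. ∎

## 4. Separable instances: proof of Theorem 2

Double all capacities and duplicate all demands, so that every $D_f(e,e')$ is even.

Fix a face $f$ with demands. By separability, deleting two suitable edges from its boundary leaves a *top* path and a *bottom* path, and each demand has one end on each. Order both paths from left to right, starting at the same deleted edge.

Number the top ends of the demands $1,\dots,n$ in this order, breaking ties arbitrarily, and do the same for the bottom ends. Identify each demand with the number $w$ of its top end, and let $\pi(w)$ be the number of its bottom end.

Define a partial order by

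$$
w'\succ w\quad\Longleftrightarrow\quad w'<w\ \text{ and }\ \pi(w')>\pi(w).
$$

Let $n^+(w)$ and $n^-(w)$ be the numbers of demands above and below $w$ in this order. Counting the demands with bottom number less than $\pi(w)$ gives $n^-(w)-n^+(w)=\pi(w)-w$. Put

$$
\beta(w)=\frac{n^+(w)}{n^+(w)+n^-(w)},
$$

with $\beta(w)=\frac12$ if the denominator is zero.

We use three orientations of $H_f$. In each, a demand that is not directed from top to bottom is directed from bottom to top.

- $O_1$ directs every demand from top to bottom.
- $O_2$ directs $w$ from top to bottom if $\pi(w)>w$, and from bottom to top if $\pi(w)<w$. Fixed points of $\pi$ are directed arbitrarily.
- $O_3$ is random. It picks $\theta$ uniformly in $[0,1]$ and directs $w$ from top to bottom exactly when $\beta(w)<\theta$.

Deleting two distinct edges $e,e'\in\delta(f)$ splits the vertices of $f$ into two intervals. Fix one of the intervals, and let $X_k$ be the number of tails minus the number of heads of $O_k$ in it.

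**Lemma 13.** For all distinct $e,e'\in\delta(f)$,

$$
|X_1|+\tfrac13|X_2|+\tfrac43\,\mathbb E|X_3|\ \ge\ D_f(e,e').
$$

*Proof.* Write $D=D_f(e,e')$. If one interval lies within the top path or within the bottom path, then $|X_1|=D$ and we are done.

Otherwise the left interval contains the top ends $1,\dots,i$ and the bottom ends $1,\dots,j$, for some $i,j\ge0$. We compute $X_k$ for this interval. The separated demands form the two sets

$$
A=\{w:\ w\le i,\ \pi(w)>j\},\qquad B=\{w:\ w>i,\ \pi(w)\le j\}.
$$

We have $|A|+|B|=D$ and $|B|-|A|=j-i$. Every element of $A$ is above every element of $B$. Anything above an element of $A$ is in $A$, and anything below an element of $B$ is in $B$.

Interchanging top and bottom swaps $A$ with $B$ and replaces $\beta$ by $1-\beta$. It reverses $O_1$, preserves the rule for $O_2$, and preserves the distribution of $O_3$. So we may assume $|A|\le|B|$. If $A$ is empty then $|X_1|=D$, so assume also that $A\ne\emptyset$. Put

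$$
\nu=|A|/D\in(0,\tfrac12],\qquad v=1-2\nu=(j-i)/D .
$$

*The first two orientations.* Clearly $|X_1|=vD$. In $O_2$, every member of $A$ is directed from top to bottom. A member $w$ of $B$ that is directed from top to bottom satisfies $i<w\le\pi(w)\le j$, so there are at most $j-i$ of them. Hence

$$
|X_2|\ge\max(0,1-2v)\,D.\tag{4}
$$

*The random orientation.* We show that

$$
\mathbb E|X_3|\ \ge\ 2\nu(1-\nu)D=\tfrac12(1-v^2)D.\tag{5}
$$

By definition,

$$
X_3=D-2\,\#\{w\in A:\beta(w)\ge\theta\}-2\,\#\{w\in B:\beta(w)<\theta\}.
$$

Let $Y$ consist of $D/2$ members of $B$ with the smallest values of $\beta$. Then

$$
|X_3|\ \ge\ 2\,\#\{w\in Y:\beta(w)\ge\theta\}-2\,\#\{w\in A:\beta(w)\ge\theta\}.
$$

Indeed, if the first count is zero, the right side is at most zero. Otherwise every member of $B\setminus Y$ has $\beta\ge\theta$, and the right side equals $X_3$. Taking expectations gives

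$$
\mathbb E|X_3|\ \ge\ 2\sum_{w\in Y}\beta(w)-2\sum_{w\in A}\beta(w).\tag{6}
$$

For $w\in A$, let $U=U(w)$ and $W=W(w)$ be the numbers of members of $A$ above and below $w$, each divided by $D$. Then $n^+(w)=UD$ and $n^-(w)\ge(1-\nu+W)D$. Therefore

$$
\beta(w)\le\frac{U}{1-\nu+U+W}\le\frac{\nu+U-W}{2}.
$$

For the second inequality, note that the middle fraction is at most $\frac12$, because $U\le\nu\le1-\nu$. So it does not decrease when we add $(\nu-U-W)/2\ge0$ to its numerator and $\nu-U-W$ to its denominator.

Each comparable pair in $A$ is counted once in $\sum_AU$ and once in $\sum_AW$, so these sums are equal. Hence

$$
2\sum_{w\in A}\beta(w)\le\nu^2D.\tag{7}
$$

For $w\in Y$, now let $U$ and $W$ be the numbers of members of $Y$ above and below $w$, each divided by $D$. Put $s=\frac12+U+W\in[\frac12,1]$. We have $n^+(w)\ge(\nu+U)D$ and $n^-(w)\le|B\setminus Y|+WD=(\frac12-\nu+W)D$. Therefore

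$$
\beta(w)\ge\frac{\nu+U}{s}\ge\frac\nu s+U=\Bigl(\frac\nu s+\frac s2-\frac14\Bigr)+\frac{U-W}2 .
$$

The expression in parentheses is at least $2\nu-\nu^2$, by the identity

$$
\frac\nu s+\frac s2-\frac14-(2\nu-\nu^2)=\Bigl(\nu-1+\frac1{2s}\Bigr)^2+\frac{(2s-1)(1-s)^2}{4s^2}.
$$

The terms $U-W$ again sum to zero, so

$$
2\sum_{w\in Y}\beta(w)\ge(2\nu-\nu^2)D.\tag{8}
$$

Together, (6), (7) and (8) prove (5).

*Combining the bounds.* By (4) and (5), the left side of the lemma, divided by $D$, is at least

$$
v+\tfrac13\max(0,1-2v)+\tfrac23(1-v^2).
$$

This equals $1+\frac13v(1-2v)$ for $0\le v\le\frac12$, and $1+\frac13(1-v)(2v-1)$ for $\frac12\le v\le1$. In both cases it is at least 1. ∎

*Proof of Theorem 2.* For $k=1,2,3$, orient the demands of every face by $O_k$ and apply Lemma 6. Let $y_f^k$ be the load of the flow that routes $L_f$. Then $\sum_fy^k_f\le c$. Define

$$
y_f=y_f^1+\tfrac13y_f^2+\tfrac43\,\mathbb E\,y_f^3 .
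$$

The expectation is over finitely many orientations, and $\sum_fy_f\le\frac83c$.

Let $C$ be a cycle of $N$ that passes through $f$ using $e$ and $e'$. The family $L_f$ has the same tails and heads as $O_k$, so the cut $C$ separates at least $|X_k|$ of its pairs. Hence $y_f^k(C)\ge|X_k|$, and Lemma 13 gives $y_f(C)\ge D_f(C)$. By (OS), $H_f$ can be routed within $y_f$. Adding these routings over all faces proves the theorem. ∎

## 5. Integral routing: proof of Theorem 3

Suppose that $c$ is integral and that the unit demands $H$ have a fractional routing within $c$. We first uncross the flows of different faces. We then round the capacity used by each face and apply the integral form of (OS).

### 5.1 Uncrossing

By Lemma 5, we can assign to each demand $h$ a probability distribution $\lambda_h$ on $h$-regions such that

$$
\sum_h\ \sum_{R:\,e\in\partial R}\lambda_h(R)\le c(e)\qquad\text{for all }e\in E.
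$$

Among all such assignments, choose one that minimizes $\sum_{h,R}\lambda_h(R)|R|$ and, subject to this, maximizes $\sum_{h,R}\lambda_h(R)|R|^2$. Call $R$ *active for $f$* if $\lambda_h(R)>0$ for some $h\in H_f$.

**Lemma 14.** Let $f\ne g$, let $R$ be active for $f$, and let $R'$ be active for $g$.

1. If $R$ does not contain $g$ and $R'$ does not contain $f$, then $R\cap R'=\emptyset$.
2. It is impossible that $R$ contains $g$ and $R'$ contains $f$.
3. If $R$ contains $g$, then $R'\subseteq R$.

*Proof.* Let $h\in H_f$ and $h'\in H_g$ be the corresponding demands. For any edge, the number of the two boundaries that contain it does not increase when $(R,R')$ is replaced by $(R\setminus R',R'\setminus R)$ or by $(R\cup R',R\cap R')$. In each case below, we move a small equal weight from $R$ and $R'$ to the new regions.

In case 1, $R\setminus R'$ is an $h$-region and $R'\setminus R$ is an $h'$-region. If $R\cap R'\neq\emptyset$, the move decreases the first objective.

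In case 2, $R'\setminus R$ is an $h$-region and $R\setminus R'$ is an $h'$-region, each using the complementary arc. Here $R\cap R'\ne\emptyset$, so the move decreases the first objective.

In case 3, part 2 shows that $R'$ does not contain $f$. So $R\cup R'$ is an $h$-region and $R\cap R'$ is an $h'$-region. The move preserves the first objective, and it strictly increases the second unless one of $R,R'$ includes the other. Since $R$ has all sides at $g$ and $R'$ does not, we must have $R'\subseteq R$. ∎

Let

$$
y_f(e)=\sum_{h\in H_f}\ \sum_{R:\,e\in\partial R}\lambda_h(R),
$$

so that $\sum_fy_f\le c$. Let $T_f$ consist of $f$ and all faces contained in some region active for $f$. Call an edge $e$ *internal for $f$* if $y_f(e)>0$ and both ends of $e$ in $N$ belong to $T_f$.

**Lemma 15.** Every edge is internal for at most one face.

*Proof.* Suppose that $e$ is internal for two faces $f\ne g$. By Lemma 14(2), we may assume $f\notin T_g$.

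Let $R$ be active for $f$. If $R$ contains $g$, then it contains every face of $T_g$ by Lemma 14(3). Otherwise it has no side at any face of $T_g$, by Lemma 14(1). Both ends of $e$ are in $T_g$, so in either case $e\notin\partial R$. Thus $y_f(e)=0$, a contradiction. ∎

### 5.2 Rounding

Choose one arc for each demand. Let $J_f(e)\in\{0,1\}$ be the parity of the number of demands in $H_f$ whose chosen arc contains $e$. Thus $J_f$ vanishes outside $\delta(f)$. Define

$$
z_f(e)=J_f(e)+\begin{cases}2\lceil y_f(e)\rceil&\text{if $e$ is internal for $f$,}\\ 2\lfloor y_f(e)\rfloor&\text{otherwise.}\end{cases}
$$

For a fixed edge $e$, at most one of the numbers $y_f(e)$ is rounded up, by Lemma 15. The sum of the rounded numbers is then an integer less than $c(e)+1$, so it is at most $c(e)$. Also, $e$ lies on only two faces. Hence

$$
\sum_fz_f(e)\le2c(e)+2.\tag{9}
$$

We claim that $H_f$ has an integral routing within $z_f$. Modulo 2, $z_f$ equals the load obtained by routing each demand of $H_f$ along its chosen arc. So the parity hypothesis of (OS) holds.

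To check the cut hypothesis, let $C$ be a cycle of $N$ that passes through $f$ using $e$ and $e'$. If $C$ lies in $N[T_f]$, put $C'=C$. Otherwise follow $C$ from $f$ in both directions up to the first vertex outside $T_f$, and let $C'$ be the union of these two edge-disjoint paths.

Let $h\in H_f$ be a demand counted by $D_f(e,e')$, and let $\lambda_h(R)>0$. Exactly one of the sides $(f,e)$ and $(f,e')$ lies in $R$. Follow $C'$ from that side. We end either at the other of these two sides or at a face outside $T_f$, and in both cases at a side outside $R$. At every face in between, $R$ has all sides or none. Hence $C'$ meets $\partial R$. Summing over $h$ and $R$ gives

$$
y_f(C')\ge D_f(e,e').
$$

On edges with both ends in $T_f$ we have $z_f\ge y_f$. The set $C'$ has at most two other edges, and on these $z_f>y_f-1$. Therefore

$$
z_f(C')>D_f(e,e')-2 .
$$

The only edges of $C'$ at $f$ are $e$ and $e'$, so

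$$
z_f(C')\equiv J_f(e)+J_f(e')\equiv D_f(e,e')\pmod 2 .
$$

It follows that $z_f(C)\ge z_f(C')\ge D_f(C)$. Now (OS) gives the claim, and (9) proves the first assertion of Theorem 3.

For the second assertion, first delete all edges of capacity zero. This only merges faces, so the result is still a face instance, and we treat it block by block as in Section 2. Theorem 1 gives a fractional routing within $3c$. The first assertion then gives an integral routing within $6c+2$, which is at most $8c$ on every remaining edge. ∎

## 6. The lower bound: proof of Theorem 4

Let $G_0$ be a single edge, with one unit demand between its ends assigned to the outer face. Obtain $G_j$ from $G_{j-1}$ by replacing every edge $ab$ with the following copy of $K_{2,3}$.

- Add new vertices $s,t,x$ and the six edges $as,at,bs,bt,xs,xt$.
- Draw the copy in a thin neighbourhood of the old edge, with the path $sxt$ inside the cycle $asbt$.
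- Add unit demands $ax$ and $st$ on the face $asxt$, and a unit demand $bx$ on the face $bsxt$.

Keep all old demands, and give every edge capacity 1.

**Separability.** Every old face persists, with its old vertices in the same cyclic order, and it receives no new demands. So each face of $G_k$ has either one demand or two crossing demands. The instance is therefore separable.

**The cut condition.** For any bipartition of the vertices, let $\chi(uv)$ be 1 if $u$ and $v$ are separated and 0 otherwise. Each copy of $K_{2,3}$ satisfies

$$
\chi(ab)+\chi(ax)+\chi(bx)+\chi(st)\ \le\sum_{u\in\{a,b,x\}}\bigl(\chi(us)+\chi(ut)\bigr).\tag{10}
$$

Indeed, if $s$ and $t$ are separated, the right side is 3 and the left side is at most 3. Otherwise, suppose that $i$ of the vertices $a,b,x$ lie on the other side from $s$ and $t$. Then (10) reads $i(3-i)\le2i$, which holds for $i=0,1,2,3$.

By (10), each replacement increases the capacity of a cut by at least the new demand across it. The cut condition holds in $G_0$, so it holds in $G_k$.

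**Congestion.** Each round doubles all distances between old vertices. The initial demand thus has length $2^k$ in $G_k$. Round $j$ creates $3\cdot6^{j-1}$ demands, each of length $2^{k-j+1}$ in $G_k$. Any routing therefore has total load at least

$$
2^k+\sum_{j=1}^k3\cdot6^{j-1}\,2^{k-j+1}=2^{k}\cdot\frac{3^{k+1}-1}2 .
$$

There are $6^k$ edges, so some edge has load at least $\frac12(3-3^{-k})$. ∎

## 7. Conclusion

The fractional flow-cut gap lies in $[\frac32,3]$ for face instances and in $[\frac32,\frac83]$ for separable face instances. The integral gap of face instances is at most 8. The exact values remain open.
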